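\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\htop}{h_{\mathrm{top}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title{The Painlev\'e property and the entropy of analytic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Painlev\'e property excludes chaos: an analytic differential equation whose solutions are meromorphic in the complex time plane has zero topological entropy on every compact invariant set. More precisely, for an ergodic measure of entropy $h>0$ with compact support in $\R^d$, almost no trajectory extends meromorphically to a horizontal strip wider than $(d-1)\pi/2h$. The constant is optimal. We prove a corresponding inequality for automorphisms whose suspension is K\"ahler, and deduce that complete holomorphic vector fields on K\"ahler manifolds have zero entropy on compact invariant sets.
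\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Kovalevskaya \cite{Kow} found her integrable top by asking when all solutions of the equations of motion are meromorphic functions of complex time. This condition, which we call the \emph{Painlev\'e property}, has become a standard test for regular behaviour. Its modern use rests on the expectation that a system with meromorphic solutions cannot be chaotic. The expectation has been supported by many examples since the early 1980s, see \cite{BSV,CTW} and the surveys \cite{RGB,Go}.

As far as we know, it has not been proved in general. The Painlev\'e transcendents show that one cannot hope to prove it by constructing algebraic first integrals. The natural statement is a dynamical one, and it leads to three questions.
\begin{enumerate}
\item[(a)] Can a system with the Painlev\'e property have a compact invariant set of positive entropy?
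\item[(b)] How far into complex time can a chaotic trajectory be continued meromorphically?
\item[(c)] What happens if the solutions take their values in a K\"ahler manifold, such as a space of initial conditions, which need not carry meromorphic functions?
\end{enumerate}

The rigorous results known to us require additional structure. For perturbations of integrable systems, Ziglin \cite{Zig} and Goriely--Tabor \cite{GT} relate the splitting of separatrices to the branching of solutions. Adler--van Moerbeke \cite{AvM} relate Laurent solutions to algebraic complete integrability. Meromorphic vector fields with single-valued solutions on surfaces are studied in \cite{GR}. Concerning (b), Lempert--Sz\H{o}ke \cite{LS} show that a Grauert tube of radius $\tau$ forces the curvature to be at least $-\pi^2/4\tau^2$, which bounds the entropy of the geodesic flow. Relations between analyticity in a strip and rates of chaos have also been proposed in physics \cite{Sig,MSS}. Question (c) is well understood for compact K\"ahler manifolds \cite{Gro,AMN}.

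Our setting resembles that of Greb and Miebach \cite{GM}. A unipotent group $N$ has no compact subgroup to average over. They therefore place $N$ in a semisimple group $G$, and replace an $N$-manifold $X$ by the twisted product $G\times_NX$ and by a $G$-space into which $X$ embeds. There the maximal compact subgroup of $G$ can be used, and the K\"ahler property of the twisted product detects whether the original action is tame. Similarly, the time groups $\R$ and $\Z$ lie in the automorphism group $\mathrm{PSL}_2(\R)$ of a strip, and meromorphic continuation of the trajectories embeds the phase space into a space on which this larger group acts. No theorem of \cite{GM} is needed; entropy estimates take the place of moment maps.

\subsection*{Main results}

Our first result answers Questions (a) and (b).

\paragraph{Theorem (Theorem~\ref{thm:main}, Corollary~\ref{cor:painleve}).}
{\em Let $V$ be a real-analytic vector field on an open subset of $\R^d$, and let $\Lambda$ be a compact invariant set.
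\begin{enumerate}
\item[\rm(1)] If the trajectories in $\Lambda$ extend meromorphically to $\C$, then the flow on $\Lambda$ has zero topological entropy. The same holds for holomorphic vector fields on open subsets of $\C^d$.
\item[\rm(2)] Let $\mu$ be an ergodic measure on $\Lambda$ with entropy $h>0$. If
\[
\tau>\frac{(d-1)\,\pi}{4h},
\]
then for $\mu$-almost every initial value the trajectory has no meromorphic extension to the strip $\{|\im t|<\tau\}$.
\end{enumerate}}

Nothing is assumed about the number of poles, the growth of the solutions, or the solutions outside $\Lambda$. In particular, a transverse homoclinic orbit to a hyperbolic periodic orbit always destroys the Painlev\'e property, with no small parameter required.

Regarding Question (c), we prove the following.

\paragraph{Theorem (Theorem~\ref{thm:kaehler}, Corollary~\ref{cor:complete}).}
{\em Let $f$ be an automorphism of a complex manifold $Y$ of dimension $d$, let $\Lambda\subset Y$ be compact and invariant, and let $S\subset\C$ be a horizontal strip of width $W$. If the twisted product $S\times_\Z Y$ is K\"ahler, then
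\[
\htop(f|_\Lambda)\le \frac{d\,\pi}{2W}.
\]
If $Y$ is K\"ahler and $f$ belongs to a connected complex Lie group acting holomorphically on $Y$, then $\htop(f|_\Lambda)=0$.}

\bigskip

The twisted product is the flat $Y$-bundle over an annulus with monodromy $f$. For particular automorphisms, such bundles are the counterexamples of Skoda \cite{Sko} and Demailly \cite{Dem} to Serre's problem. For monomial maps, Zaffran \cite{Zaf} determined exactly when they are Stein. Our inequality applies to every automorphism and obstructs all K\"ahler metrics. It also contrasts with \cite{AL}, where limits of compositions of time maps of complete vector fields are shown to be chaotic.

Both constants are optimal, see Example~\ref{ex:sharp}. Some authors define the Painlev\'e property by single-valuedness alone and allow natural boundaries. With that definition the conclusion is false, see Example~\ref{ex:halphen}.

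Several classical devices enter the proofs. Summing a solution by mapping a strip onto a disc goes back to Poincar\'e and Sundman. Bounding entropy by algebraic degree or by area is due to Gromov \cite{Gro} and Yomdin \cite{Yom}. Lemma~\ref{lem:pade} is a least-squares variant of Pad\'e approximation. The potential theory of Section~\ref{sec:kaehler} is related to the Bernstein--Siciak cross theorem and to the growth estimates used in \cite{Sko,Dem}.

\subsection*{Future directions}

Our results concern compact invariant sets. It would be interesting to treat invariant measures whose trajectories come arbitrarily close to poles. One may also ask which flows give equality in the first theorem.

\subsection*{Organisation of the paper}

Sections~\ref{sec:entropy} and~\ref{sec:strips} contain preliminaries on entropy and on strips. The two theorems are proved, independently of each other, in Sections~\ref{sec:mero} and~\ref{sec:kaehler}. Section~\ref{sec:examples} examines the constants and the hypotheses.

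\subsection*{Global conventions}

Measures on phase spaces are Borel probability measures. The entropy of a flow is that of its time-one map. Hyperbolic metrics have curvature $-1$, and $d_\Omega$ is the hyperbolic distance of a domain $\Omega\subset\C$. Constants called $C$ or $c$, and those implicit in $O(\cdot)$, never depend on the time $n$.

\section{Entropy and sign patterns}\label{sec:entropy}

Let $f$ be a homeomorphism of a compact metric space $\Lambda$, and set
\[
\dist_n(x,y):=\max_{|k|\le n}\dist(f^kx,f^ky).
\]
If $s_n(\delta)$ is the largest cardinality of a set whose points have mutual $\dist_n$-distance greater than $\delta$, then
\[
\htop(f)=\lim_{\delta\to0}\limsup_{n\to\infty}\frac1{2n}\log s_n(\delta).
\]
Given an invariant measure $\mu$ and $0<\theta<1$, let $N_n(\delta,\theta)$ be the least number of sets of $\dist_n$-diameter at most $\delta$ that cover a set of measure at least $\theta$.

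\begin{thm}[{\cite[Theorem~1.1]{Kat}}]\label{thm:katok}
If $\mu$ is ergodic, then for every $\theta\in(0,1)$
\[
h_\mu(f)=\lim_{\delta\to0}\liminf_{n\to\infty}\frac1{2n}\log N_n(\delta,\theta).
\]
\end{thm}

We use three standard facts about a continuous flow $\varphi_t$ on $\Lambda$. Its topological entropy is the supremum of the entropies of its ergodic measures. We have $h_\mu(\varphi_t)=|t|\,h_\mu(\varphi_1)$. Finally, if $\mu$ is ergodic for the flow, then it is ergodic for $\varphi_t$ for all but countably many $t$, see \cite{PS}.

Our upper bound for $N_n$ will come from Warren's theorem.

\begin{thm}[\cite{War}]\label{thm:warren}
For $s$ real polynomials of degree at most $D$ on $\R^e$, where $s,D\ge1$, the vector of their signs takes at most $C_e(sD)^e$ values in $\{-,0,+\}^s$. The constant $C_e$ depends only on $e$.
\end{thm}

Warren counts vectors without zeros. The version above follows on replacing each polynomial $p$ by the pair $p\pm\eps$.

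\section{Strips and twisted products}\label{sec:strips}

A \emph{strip} is a set $S=\{-\tau_-<\im t<\tau_+\}$ with $0<\tau_\pm\le\infty$. Its \emph{width} is $W=\tau_-+\tau_+$. Half-planes and $\C$ itself are allowed, and we put $1/\infty=0$.

\subsection{Extending the time group}

If $T=\R$ or $T=\Z$ acts on a space $Y$, the \emph{twisted product} $S\times_TY$ is the quotient of $S\times Y$ by the action $s\cdot(t,y)=(t-s,s\cdot y)$.

Let $V$ be a real-analytic vector field with local flow $\varphi_t$ on a real-analytic manifold $M$, and let $\Lambda\subset M$ be compact and invariant. For a real-analytic map $u\colon M\to\C^l$ and $x\in\Lambda$ we write
\[
u_x(t):=u(\varphi_t(x)),\qquad\text{so that}\qquad u_{\varphi_s(x)}(t)=u_x(t+s).
\]
Meromorphic extensions of the $u_x$ to $S$ thus amount to a map on $S\times_\R\Lambda$ which is meromorphic along the strips. Equivalently, $x\mapsto u_x$ is an equivariant map into the space of meromorphic maps on $S$.

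If $W<\infty$, the group $G=\mathrm{Aut}(S)\cong\mathrm{PSL}_2(\R)$ acts on this space and contains the time translations. This is our counterpart of a $G$-extension in the sense of \cite{GM}. The stabiliser $K$ of $0\in S$ is a maximal compact subgroup of $G$, and its eigenfunctions are the powers of a conformal coordinate $z$ from $S$ to the unit disc with $z(0)=0$. We will see that about $e^{\pi n/W}$ of these $K$-types determine a trajectory for $|t|\le n$, and that their coefficients depend on $x$ in an essentially algebraic way.

Since we assume no uniformity in $x$, the strip will have to be narrowed in a few places. The next two lemmas prepare for this.

\subsection{Uniform bounds on large sets}

By analyticity, compactness and invariance there is $r\in(0,1]$ such that all $u_x$, $x\in\Lambda$, extend holomorphically to $\{|\im t|<r\}$ with a common bound.

Let $R$ be an open rectangle with sides parallel to the axes, which meets $\R$ and has compact closure in $S$. For an integer $B\ge1$, let $A(R,B)$ be the set of $x\in\Lambda$ with the following property: there is a monic polynomial $b$ of degree at most $B$, with all zeros in $\overline R\cap\{|\im t|\ge r\}$, such that the components of $b\,u_x$ extend to holomorphic functions on $R$ bounded by $B$.

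\begin{lem}\label{lem:large}
The sets $A(R,B)$ are closed. The set $E$ of those $x\in\Lambda$ for which $u_x$ extends meromorphically to $S$ is an invariant Borel set. If $\mu$ is ergodic and $\mu(E)>0$, then $\mu(E)=1$ and $\mu(A(R,B))\to1$ as $B\to\infty$.
\end{lem}

\begin{proof}
The admissible polynomials $b$ form a compact set, so closedness follows from Montel's theorem. If $x\in E$, then $u_x$ has finitely many poles in $\overline R$, none of them with $|\im t|<r$. Hence $x\in A(R,B)$ for large $B$. It follows that $E=\bigcap_R\bigcup_BA(R,B)$, where $R$ runs through a sequence exhausting $S$. The set $E$ is invariant, and the $A(R,B)$ increase with $B$.
\end{proof}

\subsection{Long rectangles}

\begin{lem}\label{lem:rect}
Let $S'$ be a strip of finite width $W'$, let $R_L:=\{t\in S'\mid -1<\re t<L+1\}$, and let $\eps>0$. For all large $L$ we have $d_{R_L}(0,L)\le(\pi/W'+\eps)L$.
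\end{lem}

\begin{proof}
On its middle line, the hyperbolic metric of $S'$ has density $\pi/W'$. The rectangles $\{t\in S'\mid |\re t|<a\}$ exhaust $S'$. Fix $a$ so large that the density of this rectangle at its centre is at most $\pi/W'+\eps/2$.

Join $0$ to $L$ by going along $[0,a]$, then vertically to the middle line, along that line to $\re t=L-a$, vertically back to $\R$, and along $[L-a,L]$. By the Schwarz lemma, the middle piece has length at most $(\pi/W'+\eps/2)L$ in $R_L$. The other four pieces have lengths bounded independently of $L$.
\end{proof}

\section{Meromorphic extensions of flows}\label{sec:mero}

Here is the general form of our first result.

\begin{thm}\label{thm:main}
Let $V$ be a real-analytic vector field on a real-analytic manifold $M$ of dimension $d$, and let $\mu$ be an ergodic measure for its flow on a compact invariant set $\Lambda$. Let $\mathcal U$ be a family of real-analytic functions $M\to\C$ that separates the points of $\Lambda$, and let $S$ be a strip of width $W\le\infty$. Suppose that for each $u\in\mathcal U$ the function $u_x$ extends meromorphically to $S$ for a set of $x$ of positive measure. Then
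\[
h_\mu\le\frac{(d-1)\,\pi}{2W}.
\]
\end{thm}

We first approximate the values of a meromorphic function by rational functions of its Taylor coefficients. We then count sign patterns.

\subsection{Recovering a function from finitely many $K$-types}

For a germ $F$ at $0$, let $F_{<J}$ be its Taylor polynomial in $t$ of degree less than $J$. We regard the space $\C[t]_{<J}$ of such polynomials as a real vector space.

\begin{lem}\label{lem:pade}
Let $\Omega\subset\C$ be a bounded simply connected domain containing $0$, let $a\in\Omega$ with $d_\Omega(0,a)\le\rho$, and let $m,J\ge1$. There are polynomial functions
\[
P\colon\C[t]_{<J}\to\C,\qquad Q\colon\C[t]_{<J}\to(0,\infty)
\]
of degree at most $2m+1$, depending only on $\Omega,a,m,J$, with the following property.

Let $F$ be meromorphic on $\Omega$ and holomorphic at $0$. Suppose that $b$ is a polynomial of degree at most $m$ with $b(a)=1$ such that $bF$ is holomorphic and $|b|,|bF|\le\beta$ on $\Omega$. If $g\in\C[t]_{<J}$ satisfies $|g-F_{<J}|\le\eta\le1$ on $\Omega$, then
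\[
\left|\frac{P(g)}{Q(g)}-F(a)\right|\le9\beta^2e^{\rho/2}\left(\exp(-Je^{-\rho})+\eta\right).
\]
\end{lem}

\begin{proof}
Let $z$ be a conformal map from $\Omega$ onto the unit disc with $z(0)=0$. For a germ $v=\sum v_jz^j$ put
\[
\|v\|^2:=\sum_j|v_j|^2,\qquad \Pi v:=\sum_{j<J}v_jz^j .
\]
Then $\|vw\|\le\|v\|\sup_\Omega|w|$ for bounded holomorphic $w$. Since $1-|z(a)|\ge e^{-\rho}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:eval}
|v(a)|\le e^{\rho/2}\|v\|,\qquad\text{and}\qquad |v(a)|\le e^{\rho/2}\exp(-Je^{-\rho})\|v\|\quad\text{if }\Pi v=0.
\end{equation}

On the polynomials $q(t)$ of degree at most $m$, consider the positive definite Hermitian form
\[
\mathcal E_g(q):=\|q\|^2+\|\Pi(qg)\|^2 .
\]
Let $q_g$ minimise $\mathcal E_g$ subject to $q(a)=1$, and set $p_g:=\Pi(q_gg)$. In a fixed basis we have $\mathcal E_g(q)=q^*Hq$ and $q(a)=w^*q$. Here $w\ne0$ is constant, and the entries of the $(m+1)\times(m+1)$ matrix $H$ have degree at most $2$ in $g$. Therefore
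\[
q_g=\frac{\mathrm{adj}(H)\,w}{Q(g)},\qquad Q(g):=w^*\,\mathrm{adj}(H)\,w>0 .
\]
The entries of the adjugate matrix have degree at most $2m$, and $\Pi(qg)(a)$ is bilinear in $(q,g)$. So $p_g(a)=P(g)/Q(g)$ with $P$ and $Q$ as required.

Now let $F$ and $b$ be given, and note that $\beta\ge1$. For every $q$ we have $\Pi(qF)=\Pi(qF_{<J})$, and hence $\|\Pi(qg)-\Pi(qF)\|\le\eta\|q\|$. Thus $\mathcal E_g(b)\le\beta^2+(2\beta)^2$. By minimality, $\|q_g\|\le3\beta$ and $\|p_g\|\le3\beta$. Consequently $p:=\Pi(q_gF)$ satisfies $\|p-p_g\|\le3\eta\beta$ and $\|p\|\le6\beta$.

The function $v:=bp-(bF)q_g$ is holomorphic on $\Omega$, and $\|v\|\le9\beta^2$. Near $0$ it equals $b(p-q_gF)$, so $\Pi v=0$. Moreover $v(a)=p(a)-F(a)$. It remains to apply \eqref{eq:eval} to $v$ and to $p-p_g$.
\end{proof}

The essential point is that the degrees of $P$ and $Q$ depend only on the number $m$ of poles, and that $P$ and $Q$ do not depend on where the poles are.

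\subsection{Proof of Theorem~\ref{thm:main}}

Rescaling time multiplies both sides of the inequality by the same factor, so we may assume that $\mu$ is ergodic for $\varphi_1$. We may also assume that $h_\mu>0$. Then the support of $\mu$ contains a point where $V\ne0$. Fix a compact analytic flow box $U$ around this point with $2\theta:=\mu(U)>0$.

Fix $\eps,\delta>0$ and a strip $S'$ of finite width $W'$ with $\overline{S'}\subset S$.

\subsubsection{Choice of constants}

By compactness there are $u_1,\dots,u_l\in\mathcal U$ and $\delta'>0$ such that, for $x,x'\in\Lambda$,
\begin{equation}\label{eq:sep}
\max_i|u_i(x)-u_i(x')|\le4\delta'\quad\Longrightarrow\quad\dist(x,x')\le\delta .
\end{equation}
Put $u=(u_1,\dots,u_l)$. By Lemma~\ref{lem:large}, applied to each $u_i$, the map $u_x$ is meromorphic on $S$ for almost every $x$. Choose $r$ as in Section~\ref{sec:strips}, and so small that $\{|\im t|<r\}\subset S'$. Choose an integer $L\ge1/\eps$ for which Lemma~\ref{lem:rect} holds. Let
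\[
R^+:=\{t\in S'\mid-2<\re t<L+2\},\qquad A:=A(R^+,B),
\]
where $B$ is so large that $\mu(\Lambda\setminus A)\le\theta\eps r/4$.

Next, cover $U$ by finitely many small boxes of the form
\[
\{\varphi_s(\sigma(y))\mid |s|\le s_0,\ y\in[-1,1]^{d-1}\}
\]
with $\sigma$ analytic. We take $s_0\le1$ so small that $\dist(\varphi_s(x),x)\le\delta$ for $x\in\Lambda$ and $|s|\le s_0$. We take the transversals so small that, for each $i$,
\begin{equation}\label{eq:series}
u_i(\varphi_t(\sigma(y)))=\sum_{j,\alpha}c_{j\alpha}t^jy^\alpha,\qquad |c_{j\alpha}|\le C^{j+1}4^{-|\alpha|},
\end{equation}
for small $t$. All these choices are now fixed. We let $n=pL$ with $p\to\infty$.

\subsubsection{Domains adapted to a trajectory}

For $x\in\Lambda$ let $I(x)$ be the set of integers $j\in[-p,p)$ with $\varphi_{jL}(x)\in A$. Let $\Lambda_n$ be the set of $x$ for which at most $\eps rp/2$ integers of $[-p,p)$ are missing from $I(x)$. The mean number of missing integers is $2p\,\mu(\Lambda\setminus A)$. Markov's inequality gives $\mu(\Lambda\setminus\Lambda_n)\le\theta$, and therefore
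\begin{equation}\label{eq:measure}
\mu(U\cap\Lambda_n)\ge\theta .
\end{equation}

Fix one small box and one set $I$ of the form $I(x)$ with $x\in\Lambda_n$. There are $O(2^{2p})$ such choices. Let $Z$ be the set of $x\in\Lambda_n$ that lie in this box and have $I(x)=I$. Put
\[
\Omega:=\{|\re t|<n+1,\ |\im t|<r\}\ \cup\ \bigcup_{j\in I}(R_L+jL).
\]
Every vertical line that meets $\Omega$ does so in an interval containing a real point. Hence $\Omega$ is simply connected.

The hyperbolic density of $\Omega$ is at most $2/r$ on $[-n,n]$. So $d_\Omega(jL,(j+1)L)\le2L/r$ for all $j\in[-p,p)$. For $j\in I$ this distance is at most $(\pi/W'+\eps)L$, by Lemma~\ref{lem:rect}. Adding up, we obtain for all integers $|k|\le n$
\begin{equation}\label{eq:rho}
d_\Omega(0,k)\le\rho:=\left(\frac{\pi}{W'}+2\eps\right)n+\frac{2L}{r}.
\end{equation}

\subsubsection{Rational approximation of the flow}

Let $x=\varphi_s(\sigma(y))\in Z$. Then $\sigma(y)\in\Lambda$. Fix $i$ and consider $F(t):=u_i(\varphi_t(\sigma(y)))$. For $j\in I$ let $b_j$ be a polynomial as in the definition of $A$ for the point $\varphi_{jL}(x)$. We have $F(t)=u_i(\varphi_{t-s-jL}(\varphi_{jL}(x)))$, and $t-s-jL\in R^+$ whenever $t\in R_L+jL$. Set
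\[
b(t):=\prod_{j\in I}b_j(t-s-jL).
\]
Then $bF$ extends holomorphically to each of the rectangles that make up $\Omega$. The extensions agree on the overlaps, since these are rectangles meeting $\R$.

The polynomial $b$ is monic of degree at most $m:=2pB$. Its zeros have modulus $O(n)$ and satisfy $|\im t|\ge r$. Therefore $|b|,|bF|\le(Cn)^{m+1}$ on $\Omega$, while $|b(k)|\ge r^m$ for real $k$. For every integer $|k|\le n$, the polynomial $b/b(k)$ thus satisfies the hypothesis of Lemma~\ref{lem:pade} at $a=k$ with
\[
\log\beta=O(n\log n).
\]

Let $J:=\lceil n^2e^\rho\rceil$. With the notation of \eqref{eq:series}, put
\[
g_y(t):=\sum_{j<J}\ \sum_{|\alpha|\le nJ}c_{j\alpha}t^jy^\alpha .
\]
Since $|t|=O(n)$ on $\Omega$, we have $|g_y-F_{<J}|\le J(Cn)^J2^{-nJ}\le2^{-J}$ on $\Omega$ for large $n$.

Apply Lemma~\ref{lem:pade} with $a=k$, and substitute $g=g_y$ into $P$ and $Q$. We obtain polynomials $P_{ik}(y)$ and $Q_{ik}(y)>0$ on $\R^{d-1}$ of degree at most $(2m+1)nJ=O(n^4e^\rho)$. They do not depend on the point $x\in Z$. For every $x=\varphi_s(\sigma(y))\in Z$ they satisfy
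\begin{equation}\label{eq:approx}
\left|\frac{P_{ik}(y)}{Q_{ik}(y)}-u_i(\varphi_k(\sigma(y)))\right|\le9\beta^2e^{\rho/2}\left(e^{-n^2}+2^{-J}\right)\le\delta'
\end{equation}
as soon as $n$ is large.

\subsubsection{Counting}

Consider the real polynomials
\[
\re P_{ik}-\nu\delta'Q_{ik},\qquad\im P_{ik}-\nu\delta'Q_{ik},
\]
where $i\le l$, $|k|\le n$, and $\nu$ is an integer with $|\nu|\delta'\le\max_{j}\max_\Lambda|u_j|+2\delta'$. There are $O(n)$ of them. By Theorem~\ref{thm:warren}, they have $O\big((n^5e^\rho)^{d-1}\big)$ sign vectors.

Suppose that two points $\varphi_s(\sigma(y))$ and $\varphi_{s'}(\sigma(y'))$ of $Z$ give the same sign vector. Then the values of $P_{ik}/Q_{ik}$ at $y$ and $y'$ differ by at most $2\delta'$. By \eqref{eq:approx} and \eqref{eq:sep} we get $\dist_n(\sigma(y),\sigma(y'))\le\delta$. By the choice of $s_0$, the two points have $\dist_n$-distance at most $3\delta$.

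Summing over all sets $Z$ and using \eqref{eq:measure}, we find
\[
N_n(3\delta,\theta)\le C\,2^{2n/L}\,(n^5e^\rho)^{d-1}
\]
for all large multiples $n$ of $L$. Together with \eqref{eq:rho} this yields
\[
\liminf_{n\to\infty}\frac1{2n}\log N_n(3\delta,\theta)\le\eps\log2+\frac{d-1}2\left(\frac\pi{W'}+2\eps\right).
\]
The right-hand side and $\theta$ are independent of $\delta$. Apply Theorem~\ref{thm:katok}, and then let $\eps\to0$ and $W'\to W$. \qed

\subsection{Consequences for the Painlev\'e property}

\begin{cor}\label{cor:painleve}
Let $V$ be a real-analytic vector field on an open subset of $\R^d$ or a holomorphic vector field on an open subset of $\C^d$. Let $\Lambda$ be a compact set invariant under the real-time flow.
\begin{enumerate}
\item[\rm(1)] If all trajectories in $\Lambda$ extend meromorphically to $\C$, then the flow on $\Lambda$ has zero topological entropy.
\item[\rm(2)] In the real case, let $\mu$ be an ergodic measure on $\Lambda$ with $h_\mu>0$, and let $\tau>(d-1)\pi/4h_\mu$. Then $\mu$-almost no trajectory extends meromorphically to $\{|\im t|<\tau\}$.
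\end{enumerate}
\end{cor}

\begin{proof}
Let $\mathcal U$ consist of the real, respectively complex, coordinate functions. For (1), apply Theorem~\ref{thm:main} with $S=\C$ to every ergodic measure. For (2), apply it with $W=2\tau$.
\end{proof}

Non-autonomous equations with the Painlev\'e property may have fixed branch points, and their global monodromy can be chaotic, as it is for Painlev\'e~VI \cite{IU}. This cannot happen for a small loop around a single fixed singularity.

\begin{cor}
Consider $dx/dz=v(z,x)$, where $v$ is holomorphic on $\{0<|z|<1\}\times\mathcal O$ and $\mathcal O\subset\C^d$ is open. Suppose that all solutions extend meromorphically to the universal cover of the punctured disc. Let $g$ be the return map along a circle $|z|=a<1$, defined where the solutions stay in $\mathcal O$. Then $g$ has zero topological entropy on every compact set $\Lambda$ with $g(\Lambda)=\Lambda$.
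\end{cor}

\begin{proof}
The substitution $z=ae^{2\pi it}$ gives an analytic flow on $(\R/\Z)\times\mathcal O$, whose time-one map restricts to $g$ on $\{0\}\times\mathcal O$. The orbits through $\Lambda$ form a compact invariant set. Along them, $z$ and the coordinates of $x$ extend meromorphically to the half-plane $\{2\pi\im t>\log a\}$, which is a strip of infinite width. Apply Theorem~\ref{thm:main} to every ergodic measure.
\end{proof}

\section{K\"ahler twisted products}\label{sec:kaehler}

Let $f$ be an automorphism of a complex manifold $Y$ of dimension $d\ge1$. It defines an action of $\Z$, and $S\times_\Z Y$ is a holomorphic fibre bundle over $S/\Z$.

\begin{thm}\label{thm:kaehler}
Let $S$ be a strip of width $W\le\infty$. If $S\times_\Z Y$ is K\"ahler, then $\htop(f|_\Lambda)\le d\pi/2W$ for every compact set $\Lambda\subset Y$ with $f(\Lambda)=\Lambda$.
\end{thm}

As in \cite[Section~3]{GM}, an extension of the action to a larger group untwists the product.

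\begin{cor}\label{cor:complete}
Let a connected complex Lie group $G$ act holomorphically on a K\"ahler manifold $Y$. Then every $f\in G$ has zero topological entropy on each of its compact invariant sets. This applies in particular to the time maps of complete holomorphic vector fields.
\end{cor}

\begin{proof}
The principal bundle $\C\times_\Z G\to\C^*$ defined by $f$ is topologically trivial, because $G$ is connected. It is holomorphically trivial by Grauert's Oka principle \cite{Gra}. Hence the associated bundle $\C\times_\Z Y$ is isomorphic to $\C^*\times Y$, which is K\"ahler.
\end{proof}

To prove the theorem we pass a curve of small degree through a separated set. We then bound the area of its iterates from below and from above.

\subsection{Curves through finite sets}

\begin{lem}\label{lem:curve}
For $q\ge1$, a dense set of configurations of $q^d$ points in $\C^d$ lie on an algebraic curve, possibly reducible, of degree at most $(dq)^{d-1}$.
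\end{lem}

\begin{proof}
We may assume $d\ge2$. The configurations that impose independent conditions on polynomials of degree at most $dq$ form a Zariski-open set $\mathcal C$. By Lagrange interpolation, $\mathcal C$ contains the grid $\{1,\dots,q\}^d$. The $(d-1)$-tuples of such polynomials vanishing on a configuration form a vector bundle over $\mathcal C$.

In its total space, consider the tuples whose homogenisations of degree $dq$ cut out a curve in $\mathbb P^d$. They form a Zariski-open subset. It is non-empty, because it contains the tuple $\prod_{a=1}^{dq}(z_i-a)$, $1\le i<d$, over the grid. Its image in $\mathcal C$ is therefore dense. The degree bound is B\'ezout's theorem.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:kaehler}}

Lift the K\"ahler form to a $\Z$-invariant form $\omega$ on $S\times Y$, and let $\omega_t$ be its restriction to $\{t\}\times Y$. Invariance gives $\omega_k=(f^k)^*\omega_0$ for $k\in\Z$. We measure distances in $Y$ with $\omega_0$.

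Fix $\eps,\delta>0$, a strip $S'$ of finite width $W'$ with $\overline{S'}\subset S$, and compact neighbourhoods $K_1\subset\operatorname{int}K_2$ of $\Lambda$. Write $B_a$ for the ball of radius $a$ in $\C^d$. Choose finitely many charts, each defined near $\overline{B_3}$, such that their balls $B_{1/2}$ cover $\Lambda$.

One of these balls contains $q^d\ge c\,s_n(\delta)$ points $x_j\in\Lambda$ with mutual $\dist_n$-distances greater than $\delta$. Move the points slightly, keeping them separated and inside $B_{1/2}$, and keeping $f^kx_j\in K_1$ for $|k|\le n$. By Lemma~\ref{lem:curve}, we can arrange that they lie on a curve of degree
\[
D\le(dq)^{d-1}.
\]
Let $\iota$ be the normalisation map of this curve, and let $\Sigma:=\iota^{-1}(B_a)$. Here $a\in(2,3)$ is chosen so that $\Sigma$ has smooth boundary. The Euclidean area of $\iota(\Sigma)$ is at most $CD$. Using the chart, we regard $\iota$ as a map from $\Sigma$ to $Y$.

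\subsubsection{The lower bound}

Around each point $f^kx_j$ choose a coordinate ball $U_{jk}$ of a fixed small radius, taken from a fixed finite atlas of $K_1$. If the radius is small enough, then $U_{jk}$ has diameter less than $\delta/2$, its closure lies in $\operatorname{int}K_2$, and $\overline{U_{j0}}\subset B_1$. The sets
\[
\Sigma_j:=\{w\in\Sigma\mid f^k\iota(w)\in U_{jk}\text{ for all }|k|\le n\}
\]
are pairwise disjoint. The map $w\mapsto(f^k\iota(w))_k$ sends $\Sigma_j$ properly onto an analytic curve through the centre of $\prod_kU_{jk}$. Lelong's lower bound for the area of such a curve does not depend on the ambient dimension. Hence $\sum_k\int_{\Sigma_j}\iota^*\omega_k\ge c$.

Choose a smoothly bounded compact set $E\subset\iota^{-1}(B_1)$ which contains all $\Sigma_j$ and satisfies $f^k\iota(E)\subset K_2$ for $|k|\le n$. Then
\begin{equation}\label{eq:lower}
\sum_{|k|\le n}\int_E\iota^*\omega_k\ge c\,q^d .
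\end{equation}

\subsubsection{A plurisubharmonic function}

Let $\chi$ be the continuous function on $\overline\Sigma$ that equals $0$ on $E$, equals $1$ on $\partial\Sigma$, and is harmonic in between. It is subharmonic on $\Sigma$, and the measure $\nu:=dd^c\chi$ is supported on $E$. Take a fixed smooth function $\xi$ with support in $B_2$ and equal to $1$ on $B_1$. Then
\begin{equation}\label{eq:mass}
\nu(\Sigma)=\int_\Sigma\chi\,dd^c(\xi\circ\iota)\le CD .
\end{equation}

Each component of $S\times\Sigma$ is Stein and has no second cohomology. So the pull-back of $\omega$ equals $dd^c\Phi$ for a smooth plurisubharmonic function $\Phi$. For $t\in S$ and $0\le s<1$ put
\[
\mathcal M(t,s):=\int_\Sigma\Phi(t,\cdot)\,dd^c\max(\chi,s),\qquad
T(t,s):=\int_\Sigma(s-\chi)_+\,\iota^*\omega_t .
\]
The function $\max(\chi,s)-\chi=(s-\chi)_+$ has compact support. Integration by parts gives
\begin{equation}\label{eq:jensen}
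T(t,s)=\mathcal M(t,s)-\mathcal M(t,0).
\end{equation}
In particular, $\mathcal M$ is continuous.

We claim that $\mathcal M(t,\re\zeta)$ is plurisubharmonic on $S\times\{0<\re\zeta<1\}$. On the product of this set with $\Sigma$, consider the closed positive current $\Theta:=dd^c\max(\chi(w),\re\zeta)$. It is supported on $\{\chi=\re\zeta\}$, so the projection $\mathrm{pr}$ to the $(t,\zeta)$-space is proper on its support. We have $\mathcal M=\mathrm{pr}_*(\Phi\Theta)$. Hence $dd^c\mathcal M=\mathrm{pr}_*(dd^c\Phi\wedge\Theta)\ge0$, as claimed.

\subsubsection{The upper bound}

Let $\Omega:=\{t\in S'\mid|\re t|<n+1\}$. Given $t\in\Omega$ and $w\in E$, choose an integer $|k|\le n$ with $|\re t-k|\le1$. Then $(t-k,f^k\iota(w))$ lies in a fixed compact subset of $S\times Y$. Since $\omega$ and $\partial/\partial t$ are $\Z$-invariant, it follows that $\partial^2\Phi/\partial t\,\partial\bar t\le C$ on $\Omega\times E$. By \eqref{eq:mass}, there is a constant $C_1$ such that
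\[
C_1D|t|^2-\mathcal M(t,0)=C_1D|t|^2-\int_E\Phi(t,\cdot)\,d\nu
\]
is subharmonic on $\Omega$.

Let $z$ be a conformal map from $\Omega$ onto the unit disc with $z(0)=0$. The set $\{|z|\le1/e\}$ is a hyperbolic ball of fixed radius about $0$ in $\Omega\subset S'$. It therefore lies in a compact subset of $S'$ that is independent of $n$. Consequently,
\begin{equation}\label{eq:inner}
\int_\Sigma\iota^*\omega_t\le CD\qquad\text{if }|z(t)|\le1/e .
\end{equation}

On the annulus $\{1/e<|z|<1\}$, the function $s(t):=-\frac12\log|z(t)|$ is harmonic, so it is locally the real part of a holomorphic function. By the claim and \eqref{eq:jensen},
\[
T(t,s(t))+C_1D|t|^2
\]
is subharmonic on this annulus. On the inner boundary, $T(t,s(t))\le CD$ by \eqref{eq:inner}. At the outer boundary, $T(t,s(t))$ tends to $0$. The maximum principle gives $T(t,s(t))\le Cn^2D$ on the whole annulus.

Put $\rho:=(\pi/W'+\eps)n$. For large $n$, Lemma~\ref{lem:rect} shows that $d_\Omega(0,k)\le\rho$ for all integers $|k|\le n$. If $k$ lies in the annulus, then $s(k)\ge\frac12(1-|z(k)|)\ge\frac12e^{-\rho}$. Since $\chi=0$ on $E$, we obtain
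\[
\int_E\iota^*\omega_k\le\frac{T(k,s(k))}{s(k)}\le Cn^2e^\rho D .
\]
For the remaining $k$ the same bound follows from \eqref{eq:inner}.

Comparison with \eqref{eq:lower} yields $q^d\le Cn^3e^\rho q^{d-1}$. Hence $s_n(\delta)\le C(n^3e^\rho)^d$, and
\[
\htop(f|_\Lambda)\le\frac d2\left(\frac{\pi}{W'}+\eps\right).
\]
Let $\eps\to0$ and $W'\to W$. \qed

\section{Discussion of the constants and the hypotheses}\label{sec:examples}

\subsection{The constants are optimal}

The following example is in the spirit of \cite{Zaf}.

\begin{ex}\label{ex:sharp}
Let $A\in\mathrm{SL}_{2k}(\Z)$ be block diagonal with $k$ blocks $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, and let $\lambda>1$ be its larger eigenvalue. It acts on $Y=(\C/\Z)^{2k}$ and has entropy $k\log\lambda$ for Lebesgue measure on $\Lambda=(\R/\Z)^{2k}$.

Take $\kappa>\log\lambda$ and $S=\{|\im t|<\pi/2\kappa\}$, so that $W=\pi/\kappa$. For $m\in\Z^{2k}$ and $t_0\in S$ put
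\[
u_{m,t_0}(t,y):=\sum_{j\in\Z}e^{2\pi i\langle m,A^jy\rangle}\;e^{-\cosh\kappa(t-j)}\;\frac{\sin\pi(t-j-t_0)}{\pi(t-j-t_0)} .
\]
On a compact subset of $S\times Y$, the $j$-th term is bounded by $C\exp(C\lambda^{|j|}-ce^{\kappa|j|})$. The sum is therefore holomorphic, and it is invariant under $(t,y)\mapsto(t-1,Ay)$. On $\{t=t_0\}$ it is a non-zero multiple of $e^{2\pi i\langle m,y\rangle}$. Together with $e^{2\pi it}$, these functions separate the points of $S\times_\Z Y$ and provide local coordinates everywhere.

A series $\sum\eps_j\,i\,du_j\wedge d\bar u_j$ over countably many of them, with sufficiently small $\eps_j>0$, is a K\"ahler form on $S\times_\Z Y$. The bound of Theorem~\ref{thm:kaehler} equals $k\kappa$, which tends to the entropy as $\kappa\to\log\lambda$.

The same functions, restricted to the suspension $M=\R\times_\Z\Lambda$ of dimension $2k+1$, satisfy the hypothesis of Theorem~\ref{thm:main}. The bound there is again $k\kappa$. So the constant of Theorem~\ref{thm:main} is optimal in every odd dimension $d\ge3$, and that of Theorem~\ref{thm:kaehler} in every even dimension.
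\end{ex}

\subsection{Single-valued solutions can be chaotic}

The vector field below is of Halphen type, cf.~\cite{Gui}.

\begin{ex}\label{ex:halphen}
Let $\Gamma<\mathrm{PSL}_2(\R)$ be a torsion-free cocompact lattice, and let $\varpi\colon\mathbb H\to\Gamma\backslash\mathbb H$ be the quotient map of the upper half-plane. Set
\[
Y:=\Gamma\backslash\{g\in\mathrm{PSL}_2(\C)\mid g(i)\in\mathbb H\}.
\]
Sending $g$ to the $2$-jet at $0$ of $t\mapsto\varpi(g(ie^t))$ identifies $Y$ with the variety of $2$-jets of immersions into the curve $\Gamma\backslash\mathbb H$. This is a smooth quasi-projective threefold.

Right multiplication by the maps $z\mapsto e^tz$ defines a vector field on $Y$. It is algebraic, since the Schwarzian equation of $\varpi$ expresses the third derivative algebraically in terms of the $2$-jet. The solution through $g$ is single-valued on the component of $\{t\mid g(ie^t)\in\mathbb H\}$ that contains $0$. It cannot be continued further, because $\partial\mathbb H$ is a natural boundary for $\varpi$.

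Thus every maximal solution is single-valued. Nevertheless, the compact invariant set $\Gamma\backslash\mathrm{PSL}_2(\R)$ carries the geodesic flow of a hyperbolic surface, which has entropy $1$. Its trajectories have their natural boundary at $|\im t|=\pi/2$.
\end{ex}

\end{document}
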